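\documentclass[12pt,a4paper]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Permutations of order dividing a given integer]
{A short proof of the Niemeyer--Praeger bound for permutations of
order dividing a given integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Niemeyer and Praeger showed that, for $m\ge n-1$, the proportion
$P(n,m)$ of elements of $S_n$ of order dividing $m$ is at most
$1/n+\gamma(m)m/n^2$, where $\gamma(m)$ is $3.345$, $2.5$ or $2$
according to the size of $m$. Their proof treats more than $19000$
values of $m$ by computer. We obtain the same bound, for all $n$ and
$m$ and without a computer, from one recurrence, one integral and a
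short table of divisor counts. The argument also shows that
$\gamma(m)$ can be replaced by a function that tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $P(n,m)$ be the proportion of elements $g$ of the symmetric group
$S_n$ with $g^m=1$. Upper bounds for $P(n,m)$ control the number of
random elements needed by the black-box recognition algorithms for
$S_n$ and $A_n$ in \cite{BLNPS}. For that purpose a bound has to be
explicit and valid in every degree. Such a bound is the main theorem
of Niemeyer and Praeger in \cite{NP06}, and the aim of this paper is
to give it a short proof that can be checked by hand.

\subsection{Statement of results}

We write $\tau(m)$ for the number of positive divisors of $m$. Of the
two step functions below, $\gamma$ is that of \cite{NP06}, while
$\beta$ appears only in the proof.

\begin{definition}\label{def:gamma}
For a positive integer $m$, put
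\[
\bigl(\gamma(m),\beta(m)\bigr)=
\begin{cases}
(3.345,\ 2.1) & \text{if } m\le 60,\\
(2.5,\ 1.4)   & \text{if } 60<m\le 360,\\
(2,\ 1)       & \text{if } m>360.
\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:main}
For all positive integers $n$ and $m$,
\begin{equation}\label{eq:main}
P(n,m)\le \frac1n+\frac{\gamma(m)m}{n^2}.
\end{equation}
\end{theorem}

This is \cite[Theorem~1.2]{NP06}, with the same constants and without
the hypothesis $m\ge n-1$. Changing one parameter in the proof gives a
bound that is stronger for large $m$.

\begin{theorem}\label{thm:sqrt}
For all positive integers $n$ and $m$,
\[
P(n,m)\le \frac1n+\frac{3\tau(m)\sqrt m}{n^2}.
\]
\end{theorem}

Here $\tau(m)\sqrt m=m^{1/2+o(1)}$, and the exponent $1/2$ cannot be
lowered. Indeed, if $n\ge3$ and $m=n(n-1)$, then the $n$-cycles and
$(n-1)$-cycles alone contribute $1/n+1/(n-1)>1/n+\sqrt m/n^2$.

Theorem~\ref{thm:main} is applied to the algorithms through estimates
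of the following kind.

\begin{corollary}\label{cor:long}
Let $s\in\{1,2,3\}$, $n\ge216$ and $n-6\le r\le n$. The proportion of
elements $g\in S_n$ that satisfy $g^{sr}=1$ and have no $r$-cycle is at
most $K_sn^{-5/3}$, where $(K_1,K_2,K_3)=(27,56,106)$.
\end{corollary}

\subsection{Comments on the method and on earlier work}

Warlimont \cite{War} found the asymptotic behaviour of $P(n,n)$, and
Niemeyer and Praeger \cite{NP07} extended his analysis to $m=O(n)$.
These results require $n$ to be sufficiently large. The only earlier
proof of \eqref{eq:main} that we know is the one in \cite{NP06}. It
follows Beals and Seress \cite[Theorem~3.7]{BLNPS} in sorting
permutations by the cycles through three given points, which leads to
a single, a double and a triple sum over divisors. A refined cube-root
bound for $\tau(m)$ handles large $m$. The sums are then evaluated in
{\sf GAP} for all $m\le19020$ and for a further family of values
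reaching $11793600$.

We use only the cycle through one point. This gives a classical
recurrence, which goes back to Chowla, Herstein and Scott \cite{CHS}
(see also \cite[Lemma~3.2(d)]{NP06}) and shows at once that
$P(k,m)\le\tau(m)/k$. We substitute this bound back into the
recurrence, after setting aside the largest divisor of $m$ that is at
most $n$. Beker \cite[Section~3]{Bek25} makes the same substitution,
for large $n$ and $m\le n^{4/3}$, in determining the most probable
order of a permutation; see also \cite{Bek26}. In that range at most
one divisor is close to $n$. To allow for many such divisors we use
the fact that the complementary divisors $m/d$ are distinct integers,
as is done for a different sum in \cite[Lemma~2.4]{NP06}.

What is new is the resulting inequality, Lemma~\ref{lem:key}, which is
uniform in $n$ and $m$, and its use in an induction. The lemma gives
\eqref{eq:main} directly whenever $\tau(m)(\tau(m)-1)\le\beta(m)m$, and
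this covers every $m>840$. For the few other $m$, induction on $n$
lowers the constant in $P(k,m)\le\tau(m)/k$ by the small amount needed.
A finite check remains, in Lemma~\ref{lem:div}. It consists of listing
$24$ integers and doing one multiplication for each.

\subsection{The connection with recognition algorithms}

A black-box algorithm can test the equation $g^{sr}=1$ but cannot see
the cycles of $g$, so it relies on a solution being likely to have an
$r$-cycle. As an application of \eqref{eq:main},
\cite[Theorem~1.3]{NP06} gives two kinds of lower bound for such
conditional probabilities. Those with an error term of order
$n^{-2/3}$ all follow from Corollary~\ref{cor:long}, as we explain in
Remark~\ref{rem:cond}. The absolute bounds, such as $2/7$ and $1/3$,
rest on separate machine calculations in small degrees, and we do not
reprove them.

Sections~\ref{sec:div} and~\ref{sec:prop} contain the complete proofs
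of Theorems~\ref{thm:main} and~\ref{thm:sqrt}, and quote no outside
results. The corollary is proved in Section~\ref{sec:long}.

\section{On the number of divisors}\label{sec:div}

The following lemma is all the arithmetic needed for
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:div}
For each positive integer $m$ there is an integer $v\ge0$ such that
every positive integer up to $v$ divides $m$, and $Q=\tau(m)-v$
satisfies
\begin{enumerate}
\item[(a)] $Q\cdot(\tau(m)-1)\le\beta(m)m$;
\item[(b)] either $Q\ge1+\gamma(m)v$, or $(m,v,Q)=(120,5,11)$.
\end{enumerate}
Moreover, $\tau(m)^2\le3m$.
\end{lemma}

\begin{proof}
The function $f(m)=\tau(m)^2/m$ is multiplicative. Write $m=2^ab$ with
$b$ odd. For $a=0,1,\dots,6$ we have
\[
f(2^a)=1,\ 2,\ \tfrac94,\ 2,\ \tfrac{25}{16},\ \tfrac98,\
\tfrac{49}{64},
\]
and $f(2^a)\le\frac12$ for $a\ge7$. For odd primes $p$ and $i\ge1$, the
value $f(p^i)=(i+1)^2/p^i$ decreases in both $p$ and $i$. So the odd
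prime powers with $f>\frac13$ are $3,9,27,5,25,7,11$, with respective
values
\[
\tfrac43,\ 1,\ \tfrac{16}{27},\ \tfrac45,\ \tfrac9{25},\ \tfrac47,\
\tfrac4{11}.
\]
In particular $f(b)\le\frac43$ and $f(m)\le3$.

If $f(m)\le\beta(m)$, take $v=0$. Otherwise $f(m)>1$, so $a\le6$ and
$f(b)>\frac49$. The part of $b$ prime to $3$ then has $f>\frac13$, so it
is one of $1,5,7,11,25,35$. This leaves the values of $b$ in Table~1.
Beside each we list those $m=2^ab$ for which $f(2^a)f(b)>\beta(m)$.

\begin{center}
\small
\begin{tabular}{|r|c|l||r|c|l|}\hline
$b$ & $f(b)$ & $m$ & $b$ & $f(b)$ & $m$\\ \hline
1   & $1$      & 4                     & 7   & $4/7$    & none\\
3   & $4/3$    & 6, 12, 24, 96         & 21  & $16/21$  & 84, 168\\
9   & $1$      & 36, 72, 144           & 63  & $4/7$    & 504\\
27  & $16/27$  & none                  & 33  & $16/33$  & none\\
5   & $4/5$    & none                  & 75  & $12/25$  & none\\
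15  & $16/15$  & 30, 60, 120, 240, 480 & 35  & $16/35$  & none\\
45  & $4/5$    & 90, 180, 360, 720     & 105 & $64/105$ & 420, 840\\
135 & $64/135$ & 540                   & 315 & $16/35$  & 1260\\ \hline
\end{tabular}

\medskip
{\bf Table~1\quad The integers with $f(m)>\beta(m)$}
\end{center}

For these $24$ integers choose $v$ as in Table~2. The column headed $R$
gives the left side of (a), and conditions (a) and (b) can be read off.

\begin{center}
\small
\begin{tabular}{|l|rrrr||l|rrrr|}\hline
$m$ & $\tau(m)$ & $v$ & $Q$ & $R$ &
$m$ & $\tau(m)$ & $v$ & $Q$ & $R$\\ \hline
4              & 3  & 0 & 3  & 6   & 168           & 16 & 4 & 12 & 180\\
6              & 4  & 0 & 4  & 12  & 180           & 18 & 4 & 14 & 238\\
12             & 6  & 1 & 5  & 25  & 240           & 20 & 4 & 16 & 304\\
24, 30         & 8  & 1 & 7  & 49  & 360           & 24 & 4 & 20 & 460\\
36             & 9  & 0 & 9  & 72  & 420           & 24 & 6 & 18 & 414\\
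60             & 12 & 1 & 11 & 121 & 480, 504, 540 & 24 & 4 & 20 & 460\\
72, 84, 90, 96 & 12 & 3 & 9  & 99  & 720           & 30 & 6 & 24 & 696\\
120            & 16 & 5 & 11 & 165 & 840           & 32 & 6 & 26 & 806\\
144            & 15 & 4 & 11 & 154 & 1260          & 36 & 0 & 36 & 1260\\
\hline
\end{tabular}

\medskip
{\bf Table~2\quad The choice of $v$}
\end{center}
This covers every $m$.
\end{proof}

\section{Estimating the proportion $P(n,m)$}\label{sec:prop}

Set $P(0,m)=1$. A permutation has order dividing $m$ exactly when all
its cycle lengths divide $m$. For $d\mid m$ with $d\le n$ there are
$(n-1)!/(n-d)!$ cycles of length $d$ through the point $1$, and each
extends to such a permutation in $(n-d)!\,P(n-d,m)$ ways. Hence, for
$n\ge1$,
\begin{equation}\label{eq:rec}
nP(n,m)=\sum_{d\mid m,\ d\le n}P(n-d,m).
\end{equation}
Each term is at most $1$, so
\begin{equation}\label{eq:triv}
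nP(n,m)\le\#\{d : d\mid m,\ d\le n\}\le\tau(m).
\end{equation}
The next lemma turns any bound of this kind into one of the shape
\eqref{eq:main}.

\begin{lemma}\label{lem:key}
Let $n,m$ be positive integers and let $c,Q>0$. If $kP(k,m)\le Q$ for
$1\le k<n$, then
\[
P(n,m)\le\frac1n+\frac{cm+\lambda Q\cdot(\tau(m)-1)}{n^2},
\qquad\text{where }\ \lambda=1+\frac1{ce^{1+c}}.
\]
\end{lemma}

\begin{proof}
Let $d_0>d_1>\dots>d_N$ be the divisors of $m$ that are at most $n$,
and put $u=m/n$. The integers $m/d_0<m/d_1<\cdots$ are all at least
$u$, so $m/d_j\ge u+j$. Thus
\[
n-d_j\ge n-\frac{nu}{u+j}=\frac{nj}{u+j}.
\]
For $j\ge1$ the hypothesis therefore gives $P(n-d_j,m)\le h(j)$, where
\[
h(x)=\min\Bigl\{1,\ \frac Qn\Bigl(1+\frac ux\Bigr)\Bigr\}.
\]
The function $h$ is non-increasing for $x>0$, and the term of
\eqref{eq:rec} with $d=d_0$ is at most $1$. Hence
\[
nP(n,m)\le1+\int_0^Nh(x)\,dx.
\]
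If $N\le cu$, the integral is at most $cu$. Otherwise we split it at
$cu$ and obtain
\[
\int_0^Nh(x)\,dx\le cu+\frac Qn\Bigl(N-cu+u\log\frac N{cu}\Bigr)
\le cu+\frac{\lambda QN}{n}.
\]
The last step uses $\log y\le c+ye^{-1-c}$, which is the inequality
$\log z\le z-1$ at $z=ye^{-1-c}$. Since $u=m/n$ and $N\le\tau(m)-1$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m$, write $\gamma=\gamma(m)$ and $\beta=\beta(m)$, and take $v$ and
$Q$ from Lemma~\ref{lem:div}. We prove \eqref{eq:main} together with
\begin{equation}\label{eq:Q}
nP(n,m)\le Q
\end{equation}
by induction on $n$. Let $n\ge1$ and assume \eqref{eq:Q} in all smaller
positive degrees.

Apply Lemma~\ref{lem:key} with $c=\frac34$. As $e^{7/4}>5.7$, we have
$\lambda<1.235$, and Lemma~\ref{lem:div}(a) gives
\[
P(n,m)\le\frac1n+\frac{(0.75+1.235\,\beta)\,m}{n^2}.
\]
For $\beta=2.1,\ 1.4,\ 1$ the bracket equals $3.3435,\ 2.479,\ 1.985$,
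which in each case is less than $\gamma$. This proves \eqref{eq:main}.

It remains to prove \eqref{eq:Q}. If $vn<m$, then the $v$ divisors
$m/i$ with $1\le i\le v$ all exceed $n$, so \eqref{eq:triv} gives
$nP(n,m)\le\tau(m)-v=Q$. If $vn\ge m$ and $m\ne120$, then
\eqref{eq:main} and Lemma~\ref{lem:div}(b) give
\[
nP(n,m)\le1+\gamma m/n\le1+\gamma v\le Q.
\]
In the remaining case $m=120$, $Q=11$ and $n\ge24$. For $n\ge30$,
\eqref{eq:main} gives $nP(n,m)\le1+300/n\le11$. For $24\le n\le29$ the
sum in \eqref{eq:rec} has twelve terms. By induction those with $d=1$
and $d=2$ are each at most $11/22$, so the sum is at most $11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Write $\tau=\tau(m)$. By \eqref{eq:triv}, Lemma~\ref{lem:key} applies
with $Q=\tau$. Take $c=\tau/\sqrt{em}$. Since $\lambda\le1+1/(ec)$ and
$\tau\le\sqrt{3m}$, we have
\[
cm+\lambda\tau^2\le\frac{2\tau\sqrt m}{\sqrt e}+\tau^2
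\le\Bigl(\frac2{\sqrt e}+\sqrt3\Bigr)\tau\sqrt m<3\tau\sqrt m.
\qedhere
\]
\end{proof}

\section{Proof of Corollary~\ref{cor:long}}\label{sec:long}

The argument is that of \cite[Section~4]{NP06}, arranged so that all
cases are treated together. It uses the standard bound
$\tau(m)^3\le\frac{1536}{35}m<44m$, valid for all $m\ge1$; see
\cite[pp.~395--396]{NZM}.

\begin{proof}[Proof of Corollary~\ref{cor:long}]
Let $E$ be the proportion in question, and put $m=sr$ and
$\gamma=\gamma(m)$. A divisor of $m$ greater than $r$ is at least
$3r/2>n$. So, in a permutation counted by $E$, the cycle through $1$
has length $d=m/(s+j)$ for some integer $j\ge1$. As $m\le sn$, we have
$n-d\ge nj/(s+j)$, and Theorem~\ref{thm:main} yields
\[
nP(n-d,m)\le\Bigl(1+\frac sj\Bigr)+s\gamma\Bigl(1+\frac sj\Bigr)^2
\le(1+s\gamma)\Bigl(2+\frac{2s^2}{j^2}\Bigr).
\]
At most $\tau(m)$ values of $j$ occur. Counting as in \eqref{eq:rec},
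and using $n^{1/3}\ge6$, we get
\[
n^2E\le(1+s\gamma)\Bigl(2\tau(m)+\frac{\pi^2s^2}3\Bigr)
\le(1+s\gamma)\Bigl(2(44s)^{1/3}+\frac{\pi^2s^2}{18}\Bigr)n^{1/3}.
\]
Since $r\ge210$, we have $\gamma\le2.5$ for $s=1$ and $\gamma=2$ for
$s=2,3$. The coefficient of $n^{1/3}$ is therefore at most $K_s$.
\end{proof}

\begin{remark}\label{rem:cond}
Each of the ten cases in \cite[Table~1]{NP06} specifies a group
$G\in\{S_n,A_n\}$ and integers $s\le3$ and $r\in[n-6,n]$. Let $P$ be the
probability that a uniformly random $g\in G$ has an $r$-cycle, given
that $g^r$ has order $s$. The number of elements of $G$ with both
properties is $n!/(wr)$, where $w=1,2,2,1,1,3,3,6,9,6$ in cases
$1,\dots,10$ respectively. For $n\ge216$, Corollary~\ref{cor:long} thus
gives
\[
P\ge1-wK_s\,n^{-2/3}.
\]
The constant $wK_s$ is $27$ in cases $1,4,5$, is $112$ in cases $2,3$,
and is at most $636$ in cases $6,7,8,10$. In case $9$ we get
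$P\ge P/2\ge\frac12-477n^{-2/3}$. The corresponding constants in
\cite[Theorem~1.3]{NP06} are at least $38$, $170$, $1776$ and $502$, and
the bounds containing them are negative for $n<216$. Hence those bounds
follow in every degree.
\end{remark}

\end{document}
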